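\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\def\bB{{\mathbb B}}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bS{{\mathbb S}}
\def\cA{{\mathcal A}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\dd{\,{\mathrm d}}
\def\eps{\varepsilon}
\newcommand{\head}[1]{\bigskip\noindent{\bf\boldmath #1}\par\smallskip}

\begin{document}

\title{On the classification of homomorphisms\\ with respect to free multiplicative convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cM$ be the space of probability measures on $\bR$. Belinschi and Nica found a semigroup $\{\bB_t\}$ of continuous, one-to-one self-maps of $\cM$ which are homomorphisms for the free multiplicative convolution $\boxtimes$. Arizmendi, Hasebe and Kitagawa enlarged it to a family $\bB_\sigma$, defined by subordination and indexed by the probability measures $\sigma\neq\delta_0$ on $[0,\infty)$. We prove the converse: every continuous, one-to-one $\boxtimes$-homomorphism of $\cM$ is equal to $\bB_\sigma$ for a unique $\sigma$. We then find all continuous one-parameter semigroups of such maps, together with their generators.

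For homomorphisms which are only defined on measures on $[0,\infty)$ we introduce a degree $d\geq1$. When $d<2$ the homomorphism has to be $\nu\mapsto\bB_\sigma(\nu)^{\boxtimes d}$, and this classifies the one-parameter semigroups on the half-line as well. In every degree $d\geq2$ we construct homomorphisms which are not products of such maps.
\end{abstract}

\section{Introduction}

\head{1.1 The transformations $\bB_\sigma$.}

Let $\cM$ and $\cM_+$ be the sets of Borel probability measures on $\bR$ and on $[0,\infty)$, with the weak topology, and put $\cM_+^*=\cM_+\setminus\{\delta_0\}$. By a {\em homomorphism of $\cM$} we mean a continuous map $\Phi:\cM\to\cM$ such that $\Phi(\cM_+)\subseteq\cM_+$ and
\begin{equation}\label{hom}
\Phi(\mu\boxtimes\nu)=\Phi(\mu)\boxtimes\Phi(\nu),\qquad\mu\in\cM,\ \nu\in\cM_+ .
\end{equation}
A {\em homomorphism of $\cM_+$} is a continuous self-map of $\cM_+$ which satisfies (\ref{hom}) for $\mu,\nu\in\cM_+$. In either case we call $\Phi$ {\em nondegenerate} if $\Phi(\delta_0)=\delta_0$ and $\Phi(\cM_+^*)\subseteq\cM_+^*$.

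The main theorem of Belinschi and Nica \cite{BN} says that the maps
\[
\bB_t(\mu)=\bigl(\mu^{\boxplus(1+t)}\bigr)^{\uplus1/(1+t)},\qquad t\geq0,
\]
form a semigroup of one-to-one homomorphisms of $\cM$. Arizmendi and Hasebe \cite{AH} traced this to subordination. For every $\sigma\in\cM_+^*$ they obtained a homomorphism $\bB_\sigma$ of $\cM_+$, with
\begin{equation}\label{Bsigma}
\Sigma_{\bB_\sigma(\nu)}=\Sigma_\nu\circ\eta_\sigma,\qquad\nu\in\cM_+^* .
\end{equation}
One recovers $\bB_t$ when $\eta_\sigma(z)=z/(1-tz)$. Arizmendi, Hasebe and Kitagawa \cite{AHK} extended $\bB_\sigma$, and the identity (\ref{hom}), to all of $\cM$. These papers construct homomorphisms. Our main result is that no others exist.

\medskip
{\bf Theorem 1.} {\em For a map $\Phi:\cM\to\cM$ the following are equivalent:

{\rm(a)} $\Phi$ is a one-to-one homomorphism of $\cM$;

{\rm(b)} $\Phi$ is a nondegenerate homomorphism of $\cM$;

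{\rm(c)} $\Phi=\bB_\sigma$ for some $\sigma\in\cM_+^*$.

\noindent The measure $\sigma$ is uniquely determined by $\Phi$.}
\medskip

Neither continuity nor nondegeneracy can be omitted (Remark \ref{hyp}).

\head{1.2 One-parameter semigroups.}

A family of homomorphisms $\{\Phi_t\mid t\geq0\}$ is a {\em continuous semigroup} if $\Phi_0$ is the identity, $\Phi_s\circ\Phi_t=\Phi_{s+t}$, and $t\mapsto\Phi_t(\mu)$ is continuous for every $\mu$.

\medskip
{\bf Theorem 2.} {\em The continuous semigroups of nondegenerate homomorphisms of $\cM$ are in bijection with the functions
\begin{equation}\label{K}
K(z)=\alpha+\beta z+\int_{[0,\infty)}\frac{1+sz}{s-z}\dd\rho(s),
\end{equation}
where $\alpha\in\bR$, $\beta\geq0$ and $\rho$ is a finite positive measure, which satisfy
\begin{equation}\label{Grey}
\int_0^1\frac{\dd r}{r\,(1+|K(-r)|)}=\infty .
\end{equation}
The semigroup attached to $K$ is $\Phi_t=\bB_{\sigma_t}$, where $\partial_t\eta_{\sigma_t}=\eta_{\sigma_t}K(\eta_{\sigma_t})$ and $\sigma_0=\delta_1$.}
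\medskip

The semigroup of \cite{BN} has $K(z)=z$. The families $\{\sigma_t\}$ are the multiplicative monotone convolution semigroups. Bercovici \cite[Theorem 3.8]{Be} found their generators in the compactly supported case, and his proof already treats the differential equation for functions of the form (\ref{K}). The description of the generators in general is listed as unknown in \cite[Remark 1.6]{AHK}. Condition (\ref{Grey}) is an analogue of Grey's test \cite{Gr} for branching processes.

\head{1.3 Homomorphisms on the half-line.}

The space $\cM_+$ has more homomorphisms than $\cM$. For instance, one has the powers $\nu\mapsto\nu^{\boxtimes d}$, $d\geq1$, of \cite{BB}.

\medskip
{\bf Theorem 3.} {\em Let $\Phi$ be a nondegenerate homomorphism of $\cM_+$. There is a number $d\geq1$, the {\em degree} of $\Phi$, such that $\Phi(\delta_a)=\delta_{a^d}$ for all $a>0$. If $d<2$, then there is a unique $\sigma\in\cM_+^*$ such that
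\[
\Phi(\nu)=\bB_\sigma(\nu)^{\boxtimes d},\qquad\nu\in\cM_+ .
\]
The continuous semigroups of nondegenerate homomorphisms of $\cM_+$ are exactly the families $\Phi_t(\nu)=\bB_{\sigma_t}(\nu)^{\boxtimes e^{ct}}$, with $c\geq0$ and $\{\sigma_t\}$ as in Theorem 2.}

\medskip
{\bf Corollary.} {\em Suppose that a homomorphism of $\cM$, or of $\cM_+$, has an inverse which is also a homomorphism. Then, for some $t>0$, it sends every $\mu$ to the image of $\mu^{\uplus t}$ under $x\mapsto x/t$.}
\medskip

One might expect every nondegenerate homomorphism of $\cM_+$ to be a product
\begin{equation}\label{prod}
\nu\mapsto\bB_{\sigma_1}(\nu)^{\boxtimes d_1}\boxtimes\cdots\boxtimes\bB_{\sigma_n}(\nu)^{\boxtimes d_n},\qquad d_1,\dots,d_n\geq1 .
\end{equation}
This is false in every degree not covered by Theorem 3.

\medskip
{\bf Theorem 4.} {\em For every $d\geq2$ there is a nondegenerate homomorphism of $\cM_+$, of degree $d$, which is not of the form {\rm(\ref{prod})}.}

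\head{1.4 Further remarks, and organization of the paper.}

Section 2 collects the background, in logarithmic coordinates. In Section 3 we show that a nondegenerate homomorphism of $\cM_+$, of any degree, acts on $\log\Sigma_\nu$ through an integral kernel. For classical convolution, related representation and non-existence theorems for real-valued homomorphisms appear in \cite{MPST} and \cite{FMT}.

Theorem 1 is proved in Section 4. Positive measures give a lower bound on the singularities of the kernel. Measures on the whole line give a matching upper bound, by way of the free Brownian motion and the complex Burgers equation. Section 5 contains the proofs of Theorems 2 and 3, and Section 6 contains examples and the proof of Theorem 4. We do not determine which kernels occur on the half-line when $d\geq2$.

\section{Background and notations}

\head{2.1 Pick functions on a strip.}

Put $\bS=\{|\Im\zeta|<\pi\}$, $\bS^+=\{0<\Im\zeta<\pi\}$ and $\bS_b=\bS\setminus[b,\infty)$, for $b\leq\infty$. An analytic function $f$ on $\bS^+$ with $\Im f\geq0$ will be called a {\em Pick function}. Its {\em boundary measure} $m_f$ is the vague limit on $\bR$ of $\pi^{-1}\Im f(y+i\eps)\dd y$ as $\eps\downarrow0$. We write $\cP(b)$ for the set of Pick functions which extend analytically to $\bS_b$, with real values on $(-\infty,b)$. Such functions are nondecreasing on $(-\infty,b)$. A basic example is
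\[
L_q(\zeta)=-\log(1-e^{\zeta-q})\in\cP(q),
\]
whose imaginary part is the Poisson integral of $\pi1_{(q,\infty)}$. The following facts come from the Nevanlinna representation in the variable $e^\zeta$; see \cite{Do}.

\begin{itemize}
\item[(P1)] A Pick function $f$ is in $\cP(b)$ if and only if $m_f$ vanishes on $(-\infty,b)$. For a bounded open interval $J$, the function $f(\zeta)-\int_J(y-\zeta)^{-1}\dd m_f(y)$ extends analytically across $J$.
\item[(P2)] If $f_n\in\cP(b)$ converge to finite limits on a subinterval of $(-\infty,b)$, then they converge locally uniformly on $\bS_b$ to some $f\in\cP(b)$, and $m_{f_n}\to m_f$ vaguely.
\item[(P3)] If $m_f\geq\theta1_{(q,q')}\dd y$, with $\theta\geq0$, then $f-\theta(L_q-L_{q'})$ is a Pick function.
\item[(P4)] If $f\in\cP(\infty)$, $x\in\bR$ and $|y|\leq\pi/2$, then
\[
|f'(x+iy)-f'(x)|\leq(e^{|y|}-1)f'(x),\qquad|f''(x)|\leq f'(x).
\]
\end{itemize}
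For (P4), note that $f'$ is a positive mixture of $e^\zeta$ and the functions $e^\zeta(s+e^\zeta)^{-2}$, $s\geq0$. Their logarithmic derivatives have modulus at most $1$ when $|\Im\zeta|\leq\pi/2$.

\head{2.2 Transforms in logarithmic coordinates.}

As usual, $G_\mu$ is the Cauchy transform of $\mu$, and
\[
F_\mu=1/G_\mu,\qquad\psi_\mu(z)=\int\frac{tz}{1-tz}\dd\mu(t),\qquad\eta_\mu(z)=\frac{\psi_\mu(z)}{1+\psi_\mu(z)}=1-zF_\mu(1/z).
\]
We put $\tau(x)=e^x/(1+e^x)$.

\medskip
$1^o$ {\bf The functions $v_\mu$ and $h_\mu$.} For $\mu\in\cM\setminus\{\delta_0\}$ there is an analytic function $v_\mu$ on $\bS^+$, with $0\leq\Im v_\mu\leq\pi$, such that
\[
\eta_\mu(-e^\zeta)=-e^{h_\mu(\zeta)},\qquad h_\mu(\zeta):=\zeta-v_\mu(\zeta).
\]
Conversely, every analytic $v$ on $\bS^+$ with $0\leq\Im v\leq\pi$ which stays bounded as $\Re\zeta\to-\infty$ is of the form $v_\mu$. Both statements restate the usual description of the functions $F_\mu$, because $F_\mu(w)=w-e^{-v_\mu(\zeta)}$ for $w=-e^{-\zeta}$.

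By \cite[Proposition 2.2]{BB}, the functions $h_\sigma$ with $\sigma\in\cM_+^*$ are exactly those $h$ for which
\begin{equation}\label{hsigma}
h\in\cP(\infty),\qquad\zeta-h(\zeta)\in\cP(\infty),\qquad h(-\infty)=-\infty .
\end{equation}
Explicitly,
\begin{equation}\label{hexp}
\tau(h_\sigma(\zeta))=\int\tau(\zeta+\log t)\dd\sigma(t).
\end{equation}

$2^o$ {\bf The $T$-transform.} For $\mu\in\cM$ and $x\in\bR$ let
\[
T_\mu(x)=-\tau(x)\,F_{\mu^{\boxplus1/\tau(x)}}(0),
\]
the value at $0$ being a limit from the lower half-plane. This is the function $T_\mu(-\tau(x))$ of \cite{AHK}. Define $b_\mu\in[-\infty,\infty]$ by $\tau(b_\mu)=1-\mu(\{0\})$. The following is proved in \cite[Section 1.2 and Theorem 1.1]{AHK}.

\begin{itemize}
\item[(T1)] $T_\mu(x)\neq0$ if and only if $x<b_\mu$. In that case $\eta_\mu(-e^x/T_\mu(x))=-e^x$, in the sense of nontangential limits if $T_\mu(x)$ is real.
\item[(T2)] $T_{\mu\boxtimes\nu}=T_\mu T_\nu$ for $\mu\in\cM$, $\nu\in\cM_+$.
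\item[(T3)] $\mu$ is determined by the restriction of $T_\mu$ to any half-line $(-\infty,b)$.
\item[(T4)] If $\mu_n\to\mu$, then $T_{\mu_n}\to T_\mu$ pointwise. Conversely, if $T_{\mu_n}$ converges pointwise on $\bR$, then $\mu_n$ converges in $\cM$.
\end{itemize}
In particular $\boxtimes$ is jointly continuous.

\medskip
$3^o$ {\bf The function $u_\nu$.} For $\nu\in\cM_+$ we have $T_\nu=e^{-u_\nu}$, where $u_\nu=+\infty$ on $[b_\nu,\infty)$ and
\[
u_\nu(x)=\log\Sigma_\nu(-e^x)=h_\nu^{-1}(x)-x,\qquad x<b_\nu .
\]
On $(-\infty,b_\nu)$ this function is real analytic and nondecreasing, and it tends to $\infty$ at $b_\nu$ if $b_\nu$ is finite. If $\nu_n\to\nu$, then $u_{\nu_n}\to u_\nu$ in $C^1$ on compact subsets of $(-\infty,b_\nu)$. We have $u_{\delta_a}=-\log a$, and
\[
u_{\beta_q}=L_q\ \text{ on }(-\infty,q),\qquad\text{for }\ \beta_q:=(1-\tau(q))\delta_0+\tau(q)\delta_{1/\tau(q)} .
\]
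If $\nu(\{0\})=0$, then the image of $\nu$ under $t\mapsto1/t$ has the function $-u_\nu(-x)$. Finally, by \cite[Theorem 6.13]{BV93}, the map $\nu\mapsto u_\nu$ is a bijection from the $\boxtimes$-infinitely divisible measures in $\cM_+^*$ onto $\cP(\infty)$.

\medskip
$4^o$ {\bf The maps $\bB_\sigma$.} By \cite[Theorems 1.3 and 1.4]{AHK}, the map $\bB_\sigma:\cM\to\cM$ satisfies (\ref{hom}) and
\begin{equation}\label{sub}
\psi_{\mu\boxtimes\sigma}=\psi_\sigma\circ\eta_{\bB_\sigma(\mu)} .
\end{equation}
Moreover $\bB_{\sigma'}\circ\bB_\sigma=\bB_{\sigma''}$, where $h_{\sigma''}=h_\sigma\circ h_{\sigma'}$. Equation (\ref{Bsigma}) says that $u_{\bB_\sigma(\nu)}=u_\nu\circ h_\sigma$. In particular, if $\lambda_0$ is the infinitely divisible measure with $u_{\lambda_0}(x)=x$, then
\begin{equation}\label{recover}
h_\sigma=u_{\bB_\sigma(\lambda_0)} .
\end{equation}
This gives the uniqueness of $\sigma$ in Theorems 1 and 3.

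\head{2.3 Two lemmas.}

Let $u$ be real analytic and nondecreasing on $(-\infty,b)$. We say that $u$ {\em represents} $\mu\in\cM$ on $(-\infty,b)$ if $T_\mu=e^{-u}$ there.

\begin{lemma}\label{rep}
Let $u$ be as above, put $b'=\lim_{x\uparrow b}(x+u(x))$, and let $\mu\neq\delta_0$. Then $u$ represents $\mu$ if and only if
\begin{equation}\label{vu}
v_\mu\in\cP(b')\quad\text{and}\quad v_\mu(x+u(x))=u(x)\ \text{ for }x<b .
\end{equation}
In that case $\mu\boxtimes\beta_q\in\cM_+$ for all $q<b$, and $\mu\in\cM_+$ if $b'=\infty$.
\end{lemma}

\begin{proof}
Suppose that $u$ represents $\mu$. The inverse $h$ of $x\mapsto x+u(x)$ is real analytic on $(-\infty,b')$. By (T1), the function $\eta_\mu(-e^\zeta)$ has the nontangential boundary values $-e^{h(\zeta)}$ on this interval. By Privalov's uniqueness theorem the two functions agree near the interval, and (\ref{vu}) follows. If $b'=\infty$, then $F_\mu$ is analytic, real and nonzero on $(-\infty,0)$, so $\mu\in\cM_+$. This applies to $\mu\boxtimes\beta_q$, which is represented by $u+L_q$ on $(-\infty,q)$.

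Conversely, assume (\ref{vu}). Fix $x<b$ and put $t=1/\tau(x)=1+e^{-x}$. Recall from \cite{BB} that $F_{\mu^{\boxplus t}}=F_\mu\circ\omega$, where $\omega(z)$ is the unique solution $w\in\bC^+$ of
\[
H(w):=tw+(1-t)F_\mu(w)=z .
\]
For $w=-e^{-\zeta}$ we have $H(w)=w(1-e^{h_\mu(\zeta)-x})$. So at $w_0=-e^{-x-u(x)}$ we get $H(w_0)=0$ and $H'(w_0)=1/(1+u'(x))>0$. Hence $\omega$ agrees near $0$ with the local inverse of $H$, and
\[
T_\mu(x)=-\tau(x)F_\mu(w_0)=-\tau(x)w_0(1+e^x)=e^{-u(x)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lip}
Let $\nu\in\cM_+^*$, and let $x_1,x_2,x_3<b_\nu$, with $x_2$ strictly between $x_1$ and $x_3$ and $|x_1-x_2|=1$. If $|u_\nu(x_3)-u_\nu(x_2)|\geq1$, then
\[
|u_\nu(x_2)-u_\nu(x_1)|\geq\log\frac1{|x_3-x_2|}-2 .
\]
In particular, if $b_\nu<\infty$, then $u_\nu(x)\geq\log\frac1{b_\nu-x}-O(1)$ as $x\uparrow b_\nu$.
\end{lemma}

\begin{proof}
By (P4), the function $w=1/(1+u_\nu')=h_\nu'\circ h_\nu^{-1}$ is $1$-Lipschitz. Put $\delta=|x_3-x_2|$. By the mean value theorem, $w\leq\delta$ at some point between $x_2$ and $x_3$. Thus $1+u_\nu'(x)\geq(2\delta+|x-x_2|)^{-1}$ between $x_1$ and $x_2$, and we integrate. For the last assertion, take $x_2=x$ and $x_3$ close to $b_\nu$.
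\end{proof}

\section{The kernel of a homomorphism}

Let $\cA$ be the space of real analytic, real-valued functions on the closed interval $[0,1]$. If $f\in\cA$ and some $\nu\in\cM_+$ has $u_\nu=f\circ\tau$, we write $\nu=[f]$. Let $\cM_c$ be the dense subset of $\cM_+$ formed by the measures with compact support in $(0,\infty)$. Every $\nu\in\cM_c$ is of the form $[f]$. Indeed, $\Sigma_\nu$ is analytic at $0$, and the endpoint $1$ is handled by the inversion $t\mapsto1/t$.

We denote by $s$ the identity function on $[0,1]$. Since $\tau\in\cP(\infty)$, the measure $[cs]$ exists for every $c\geq0$. The next lemma is a multiplicative version of a phenomenon found by Bercovici and Voiculescu \cite{BV95}.

\begin{lemma}\label{large}
Let $f\in\cA$. Then $[f+cs]$ exists for all large $c$. If $f'>0$ on $[0,1]$, then $[cf]$ also exists for all large $c$.
\end{lemma}

\begin{proof}
Let $R=[-\eps,1+\eps]\times[0,\eps]\subset\bC$. There is a constant $C=C(\eps)$ such that $\pi-\arg\frac{z}{1-z}\leq C\,\Im z$ on $\partial R\setminus[0,1]$. It suffices to show that $[f]$ exists whenever $f\in\cA$ is analytic near $R$ and $\Re f'\geq C$ on $R$. In that case $\Im f(z)\geq C\,\Im z$ on $R$.

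Put $Q(z)=\log\frac z{1-z}+f(z)$ and fix $\zeta\in\bS^+$. We follow $Q-\zeta$ along $\partial R$, indented by small half-circles at $0$ and $1$. It lies in the lower half-plane along $(0,1)$, in the right half-plane near $1$, and in the left half-plane near $0$. On the rest of the contour it lies in the upper half-plane, since $\Im Q\geq\pi$ there. So the winding number is $1$, and $Q(z)=\zeta$ has a unique, simple solution $z(\zeta)$ inside $R$.

This solution is analytic in $\zeta$, and it continues analytically across $\bR$ as the inverse of $Q|_{(0,1)}$. The function $v=f\circ z$ is bounded and satisfies $0\leq\Im v\leq\Im\zeta$, so $v=v_\nu$ for some $\nu$. Lemma \ref{rep} gives $\nu=[f]$.
\end{proof}

\begin{proposition}\label{kernel}
Let $\Phi$ be a nondegenerate homomorphism of $\cM_+$. Then $\Phi(\delta_a)=\delta_{a^d}$ for some $d>0$ and all $a>0$. Moreover, there are $x_*\in\bR$ and functions $k_x\in L^\infty(\bR)$, $x\leq x_*$, with the following properties.
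\begin{itemize}
\item[\rm(i)] $0\leq k_{x'}\leq k_x\leq d$ for $x'\leq x$, and $k_x=d$ near $-\infty$.
\item[\rm(ii)] The right endpoint $g(x)$ of the support of $k_x$ is finite, and $g(-\infty)=-\infty$.
\item[\rm(iii)] If $g(x)<b_\nu$, then $u_{\Phi(\nu)}(x)=\cK u_\nu(x)$, where
\[
\cK u(x):=d\cdot u(y_0)+\int_{y_0}^{g(x)}k_x(y)u'(y)\dd y
\]
for any $y_0$ such that $k_x=d$ on $(-\infty,y_0)$.
\item[\rm(iv)] $u_{\Phi(\beta_{g(x)})}(x)=\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
{\em Step 1.} Put $\ell_x(\nu)=u_{\Phi(\nu)}(x)\in(-\infty,\infty]$. This is continuous and additive in $\nu$, and nondecreasing in $x$. The measure $\Phi(\delta_1)$ is an idempotent of $\cM_+^*$, hence equals $\delta_1$. By continuity there is $a(x)>0$ such that
\begin{equation}\label{near1}
|\ell_x(\nu)|\leq1\quad\text{whenever }\nu(\{1\})\geq1-a(x).
\end{equation}
Continuity also shows that $\ell_x[cs]$ is finite for small $c$, and hence for all $c$. If $f\in\cA$ and $c$ is large, then $[cs+f]\boxtimes[cs-f]=[2cs]$, so $\ell_x[cs+f]$ is finite. The formula $\Lambda_x(f)=\ell_x[cs+f]-\ell_x[cs]$ therefore defines an additive map $\Lambda_x:\cA\to\bR$. It equals $\ell_x[f]$ whenever $[f]$ exists.

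Let $x'<x$ and $\Delta=\Lambda_x-\Lambda_{x'}$. By Lemma \ref{large}, $\Delta(f)\geq0$ whenever $f'>0$ on $[0,1]$. Applying this to $rs\pm f$, with $r>\max|f'|$ rational, we get $|\Delta(f)|\leq\Delta(s)\max|f'|$. By the Riesz theorem there is a unique finite positive measure $\kappa_{x',x}$ on $[0,1]$ such that
\begin{equation}\label{kappa}
\Lambda_x(f)-\Lambda_{x'}(f)=\int_{[0,1]}f'\dd\kappa_{x',x},\qquad f\in\cA .
\end{equation}
In particular $\ell_x(\delta_a)$ does not depend on $x$. By additivity and continuity it equals $-d\log a$ for some $d$. Thus $\Phi(\delta_a)=\delta_{a^d}$, and letting $a\to0$ shows that $d>0$.

\smallskip
{\em Step 2.} Let $\nu_{p,\eps}=p\delta_1+(1-p)\delta_\eps$. For $0<\eps<1$ write $\nu_{p,\eps}=[f_{p,\eps}]$ and $N=-\log\eps$. By (\ref{hexp}), the number $T=\exp(-f_{p,\eps}(s))$ satisfies
\[
\frac p{(1-s)T+s}+\frac{(1-p)\eps}{(1-s)T+s\eps}=1 .
\]
Solving for $p$ gives
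\[
p=\alpha(T)+s\,\theta(T),\qquad\alpha(T)=\frac{T-\eps}{1-\eps},\quad\theta(T)=\frac{(1-T)(1-\eps/T)}{1-\eps}.
\]
For fixed $s\in[0,1]$, the number $T$ increases from $\eps$ to $1$ as $p$ goes from $0$ to $1$. Implicit differentiation gives $\partial_sf_{p,\eps}=-\theta(T)\,\partial_pf_{p,\eps}$. So for $\varphi\in C[0,1]$ the substitution $T=\eps^r$ yields
\[
\frac1N\int_0^1\varphi(p)f_{p,\eps}'(s)\dd p=\int_0^1\varphi\bigl(\alpha(\eps^r)+s\theta(\eps^r)\bigr)\theta(\eps^r)\dd r .
\]
As $\eps\to0$, the right-hand side converges boundedly to $\varphi(s)$. Hence, by (\ref{kappa}),
\begin{equation}\label{inv}
\int\varphi\dd\kappa_{x',x}=\lim_{\eps\to0}\frac1N\int_0^1\varphi(p)\bigl(\ell_x(\nu_{p,\eps})-\ell_{x'}(\nu_{p,\eps})\bigr)\dd p .
\end{equation}

{\em Step 3.} Let $P(x)$ be the largest $p\in[0,1]$ with $\ell_x(\nu_{p,0})=\infty$. The set of such $p$ is compact, contains $0$ but not $1$, and increases with $x$. By nondegeneracy, the intersection of these sets is $\{0\}$. So $P(x)<1$, and $P(x)\downarrow0$ as $x\to-\infty$.

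By continuity, $\ell_x(\nu_{p,\eps})$ stays bounded as $\eps\to0$, uniformly for $p$ in compact subsets of $(P(x),1]$. On the other hand $\nu_{p,\eps}=\delta_\eps\boxtimes(p\delta_{1/\eps}+(1-p)\delta_1)$, so (\ref{near1}) gives $|\ell_x(\nu_{p,\eps})-dN|\leq1$ for $p\leq a(x)$. We conclude from (\ref{inv}) that
\begin{itemize}
\item $\kappa_{x',x}$ vanishes on $(P(x),1]$ and near $0$;
\item $\kappa_{x',x}$ is $d$ times Lebesgue measure on $(P(x'),a(x))$.
\end{itemize}
Choose $x_*\leq0$ with $P(x_*)<a(0)$. For $x''<x'<x\leq x_*$ we have $\kappa_{x',x}\leq\kappa_{x'',0}$. Letting $x''\to-\infty$, we see that $\kappa_{x',x}$ has a density bounded by $d$. As $x'\to-\infty$ these densities increase to a function $\tilde k_x\leq d$, which equals $d$ near $0$ and vanishes on $(P(x),1]$. The density of $\kappa_{x',x}$ is $\tilde k_x-\tilde k_{x'}$.

Put $k_x=\tilde k_x\circ\tau$. Then (i) and (ii) hold, $\tau(g(x))\leq P(x)$, and
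\begin{equation}\label{diff}
\ell_x(\nu)-\ell_{x'}(\nu)=\cK u_\nu(x)-\cK u_\nu(x'),\qquad\nu\in\cM_c .
\end{equation}

{\em Step 4.} Let $\nu\in\cM_+^*$ and $g(x)<b_\nu$. By nondegeneracy, $\ell_{x'}(\nu)$ is finite for some $x'<x$. Approximating $\nu$ from $\cM_c$, we find that $\ell_x(\nu)$ is finite and that (\ref{diff}) holds for $\nu$. So $c(\nu):=\ell_x(\nu)-\cK u_\nu(x)$ does not depend on $x$.

The function $c:\cM_+^*\to\bR$ is continuous and additive, and it vanishes on point masses. Thus it is invariant under dilations. Choose $p>0$ such that $|c(\nu)|\leq1$ whenever $\nu(\{1\})\geq1-p$. By dilation invariance, the same bound holds when $\nu$ has an atom of mass at least $1-p$ anywhere in $(0,\infty)$. By continuity, it also holds when this atom is at $0$. Hence, for every $\nu\in\cM_+^*$ and $n\geq1$,
\[
|n\,c(\nu)+c(\nu_{p,0})|=|c(\nu^{\boxtimes n}\boxtimes\nu_{p,0})|\leq1 .
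\]
So $c=0$, which is (iii).

Finally, (iii) shows that $\ell_x(\nu_{p,0})<\infty$ for $p>\tau(g(x))$. Thus $P(x)=\tau(g(x))$. Since $\beta_{g(x)}$ is a dilate of $\nu_{P(x),0}$, this gives (iv).
\end{proof}

\begin{lemma}\label{step}
In Proposition \ref{kernel}, suppose that $k_x=d\cdot1_{(-\infty,g(x))}$ for all sufficiently negative $x$. Then there is $\sigma\in\cM_+^*$ such that, near $-\infty$, we have $g=h_\sigma$ and $u_{\Phi(\nu)}=d\cdot u_{\bB_\sigma(\nu)}$ for every $\nu\in\cM_+^*$.
\end{lemma}

\begin{proof}
Here $\cK u=d\cdot u\circ g$ near $-\infty$. The map $\Phi$ preserves $\boxtimes$-infinite divisibility. We apply this to the measures with $u_\nu(y)=y$ and $u_\nu(y)=e^y$. It follows that $g$ agrees near $-\infty$ with some $h\in\cP(\infty)$ for which $e^h\in\cP(\infty)$.

Thus $\sin\Im h\geq0$ on $\bS^+$. Since $\Im h$ is nonnegative and tends to $0$ at the real axis, connectedness gives $\Im h\leq\pi$. By the Phragm\'en--Lindel\"of principle, $\Im h(\zeta)\leq\Im\zeta$. So $h$ satisfies (\ref{hsigma}), and $h=h_\sigma$ for some $\sigma$.
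\end{proof}

\section{Proof of Theorem 1}

We begin with two elementary properties of the maps $\bB_\sigma$.

\begin{lemma}\label{cont}
The map $(\sigma,\mu)\mapsto\bB_\sigma(\mu)$ is continuous on $\cM_+^*\times\cM$, and every $\bB_\sigma$ is one-to-one.
\end{lemma}

\begin{proof}
By (\ref{sub}), $\bB_\sigma(\mu)$ determines $\mu\boxtimes\sigma$. This determines $\mu$, by (T1)--(T3).

Next, $\psi_\sigma$ is one-to-one on $\{\Re z\leq0\}$. Indeed, $\Im\psi_\sigma(z)$ has the sign of $\Im z$. For $z,z'$ in the closed second quadrant, the difference quotient $\int t(1-tz)^{-1}(1-tz')^{-1}\dd\sigma(t)$ is nonzero, because the integrand has argument in $[0,\pi)$.

Let $(\sigma_n,\mu_n)\to(\sigma,\mu)$, and let $y>0$ be so small that $|\psi_{\mu\boxtimes\sigma}(iy)|<\sigma((0,\infty))$. The points $z_n=\eta_{\bB_{\sigma_n}(\mu_n)}(iy)$ have $\Re z_n\leq0$, and $\psi_{\sigma_n}(z_n)\to\psi_{\mu\boxtimes\sigma}(iy)$ by (\ref{sub}). They are bounded, since along a subsequence tending to $\infty$ we would have $\limsup\Re\psi_{\sigma_n}(z_n)\leq-\sigma((0,\infty))$. Every limit point $z$ satisfies $\psi_\sigma(z)=\psi_{\mu\boxtimes\sigma}(iy)$, so $z=\eta_{\bB_\sigma(\mu)}(iy)$. Convergence for all small $y$ implies weak convergence.
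\end{proof}

Until the end of Proposition \ref{one}, $\Phi$ is a nondegenerate homomorphism of $\cM$. We use the notation of Proposition \ref{kernel} for its restriction to $\cM_+$.

\begin{lemma}\label{transfer}
Suppose that $u$ represents $\mu\in\cM$ on $(-\infty,q)$, that $b\leq x_*$, and that $g(b)<q$. Then $\cK u$ represents $\Phi(\mu)$ on $(-\infty,b)$.
\end{lemma}

\begin{proof}
Choose $q'\in(g(b),q)$. By Lemma \ref{rep}, $\nu=\mu\boxtimes\beta_{q'}$ is in $\cM_+$, with $u_\nu=u+L_{q'}$ on $(-\infty,q')$. So $\cK u=u_{\Phi(\nu)}-u_{\Phi(\beta_{q'})}$ is real analytic on $(-\infty,b)$. It is nondecreasing by Proposition \ref{kernel}(i). Finally $T_{\Phi(\mu)}=T_{\Phi(\nu)}/T_{\Phi(\beta_{q'})}=e^{-\cK u}$ on $(-\infty,b)$.
\end{proof}

Let $\cP_0(q)$ be the set of $f\in\cP(q)$ such that $\Im f\leq\pi$ and $f(\zeta)\to0$ as $\Re\zeta\to-\infty$.

\begin{lemma}\label{pick}
If $f\in\cP_0(q)$, $b\leq x_*$ and $g(b)<q$, then $\cK f$ extends from $(-\infty,b)$ to a function in $\cP(b)$.
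\end{lemma}

\begin{proof}
For $0<c\leq1$ let $\mu_c$ be the measure with $v_{\mu_c}=cf$. Choose $g(b)<q_1<q_2<q$. By Cauchy's estimates, $f'$ is bounded on $(-\infty,q_2]$. So for small $c$, the function $h_{\mu_c}(x)=x-cf(x)$ has positive derivative there, and $h_{\mu_c}(q_2)>q_1$. By Lemma \ref{rep}, the function $u_c=cf\circ h_{\mu_c}^{-1}$ represents $\mu_c$ on $(-\infty,q_1)$.

As $c\to0$ we have $u_c/c\to f$ in $C^1$ on compact sets. Hence $\cK u_c/c\to\cK f$ locally uniformly on $(-\infty,b)$. Put $V_c=v_{\Phi(\mu_c)}/c$. By Lemmas \ref{transfer} and \ref{rep},
\[
V_c(x+\cK u_c(x))=\cK u_c(x)/c,\qquad x<b,
\]
and for each $b'<b$ we have $V_c\in\cP(b')$ when $c$ is small. Since $V_c$ is monotone and $\cK f$ is continuous, $V_c\to\cK f$ pointwise on $(-\infty,b)$. Now apply (P2).
\end{proof}

We use the same notation $\cK f$ for the resulting Pick function. In particular we can put $Y_q=\cK L_q$, and we write $m_q$ for the boundary measure of $Y_q$. For $q<q'$ we have $L_q-L_{q'}\in\cP_0(q)$, and hence
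\begin{equation}\label{mono}
m_q\geq m_{q'} .
\end{equation}
By (P2), $Y_q$ depends continuously on $q$, and $m_q\to0$ vaguely as $q\to\infty$.

The next two lemmas give an upper bound for $m_q$. The first one follows the characteristics of the complex Burgers equation.

\begin{lemma}\label{burgers}
Let $Y\in\cP(b)$. Suppose that, for every $c\in(0,1]$, the function $cY$ represents a measure $\lambda_c\in\cM$ on $(-\infty,b)$. Then $m_Y\leq\dd y$.
\end{lemma}

\begin{proof}
Put $V_c=v_{\lambda_c}/c$ and $V_0=Y$. Then $0\leq c\,\Im V_c\leq\pi$ on $\bS^+$, and $V_c(x+cY(x))=Y(x)$ for $x<b$. Fix $b_1<b$ and let $b'=b_1-|Y(b_1)|$. All the $V_c$ belong to $\cP(b')$. They depend continuously on $c\in[0,1]$ on $(-\infty,b')$, and hence on $\bS_{b'}$, by (P2).

For $c,c'\in(0,1]$, the identity
\begin{equation}\label{char}
V_{c'}\bigl(\zeta+(c'-c)V_c(\zeta)\bigr)=V_c(\zeta)
\end{equation}
holds for real $\zeta<b'$. Given $c$ and $\zeta_0\in\bS^+$, take a relatively compact domain in $\bS_{b'}$ which contains $\zeta_0$ and a real interval. If $c'$ is close to $c$, both sides of (\ref{char}) are analytic on this domain. So (\ref{char}) holds at $\zeta_0$ for all $c'$ close to $c$.

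We claim that $\Im V_c(\zeta)\leq\pi$ whenever $0<\Im\zeta<c\pi$. Suppose instead that $V=V_c(\zeta)$ has $\Im V>\pi$, so that $\delta:=c\,\Im V-\Im\zeta>0$. Put $\zeta(t)=\zeta+(t-c)V$ and
\[
A=\{t\in[c,1]\mid\zeta(t)\in\bS^+,\ V_t(\zeta(t))=V\}.
\]
The set $A$ contains $c$, and it is open in $[c,1]$ by (\ref{char}). For $t\in A$ we have
\[
\Im\zeta\leq\Im\zeta(t)=t\,\Im V-\delta\leq\pi-\delta,
\]
so $A$ is also closed. Thus $1\in A$, which gives $\Im V\leq\pi$, a contradiction.

The claim shows that $m_{V_c}\leq\dd y$. It remains to let $c\to0$.
\end{proof}

\begin{lemma}\label{upper}
We have $m_q\leq\dd y$ for every $q\in\bR$.
\end{lemma}

\begin{proof}
We use the free Brownian motion started at the uniform distribution $U$ on $[-R,R]$. Let $\gamma_t$ be the centered semicircular law of variance $t$, and put
\[
W_t=-2R\,G_{U\boxplus\gamma_{2Rt}},\qquad0\leq t\leq1 .
\]
Then $W_0(\zeta)=\log\frac{\zeta-R}{\zeta+R}$. Biane's subordination formula \cite{Bi} reads
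\begin{equation}\label{W}
W_{t+c}(\zeta)=W_t\bigl(\zeta+cW_{t+c}(\zeta)\bigr),\qquad\zeta\in\bC^+ .
\end{equation}
Hence $0<\Im W_t<\pi$ on $\bC^+$, and all the $W_t$ belong to $\cP_0(-R')$, where $R'=R+2\sqrt{2R}$.

For $c\in(0,1]$ let $\mu_c$ be the measure with $v_{\mu_c}=cW_{1-c}$. Choose $q_0<-R'$ with $q_0+W_1(q_0)<-R'$. By (\ref{W}) and Lemma \ref{rep}, the function $cW_1$ represents $\mu_c$ on $(-\infty,q_0)$. So $c\,\cK W_1$ represents $\Phi(\mu_c)$ on a half-line which does not depend on $c$. Lemmas \ref{pick} and \ref{burgers} give $m_{\cK W_1}\leq\dd y$.

By (\ref{W}) and the Schwarz lemma, $W_1(\zeta)$ is the only solution $w\in\bC^+$ of $w=W_0(\zeta+w)$. As $R\to\infty$ we have $W_0\to i\pi$ locally uniformly on $\bC^+$. By Rouch\'e's theorem, $W_1\to i\pi$ uniformly on bounded subsets of $\bC^+$.

Now fix $q<q'$ and $0<\theta<1$. For large $R$, (P3) shows that $W_1-\theta(L_q-L_{q'})\in\cP_0(q_0)$. By Lemma \ref{pick},
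\[
\theta(m_q-m_{q'})\leq m_{\cK W_1}\leq\dd y .
\]
Let $\theta\to1$ and $q'\to\infty$.
\end{proof}

\begin{proposition}\label{one}
There is $\sigma\in\cM_+^*$ such that $\Phi=\bB_\sigma$ on $\cM_+$.
\end{proposition}

\begin{proof}
{\em Step 1.} Let $x_0<x_*$ and $q=g(x_0)$. For $q'>q$ we have $Y_{q'}\in\cP(x_0)$ by Lemma \ref{pick}. Hence $Y_q\in\cP(x_0)$ by (P2). The function $u_{\Phi(\beta_q)}$ agrees with $Y_q$ near $-\infty$. It is analytic up to the point $b_{\Phi(\beta_q)}$, where it blows up, and this point is at most $x_0$ by Proposition \ref{kernel}(iv). Therefore $b_{\Phi(\beta_q)}=x_0$.

In particular $g$ is strictly increasing on $(-\infty,x_*)$. So its generalized inverse
\[
j(q)=\sup\{x\leq x_*\mid g(x)<q\},\qquad q\in\bR,
\]
is continuous. Moreover, Lemma \ref{lip} gives
\begin{equation}\label{blow}
Y_{g(x_0)}(x)\geq\log\frac1{x_0-x}-O(1)\qquad\text{as }x\uparrow x_0 .
\end{equation}

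{\em Step 2.} We claim that, for every $q$,
\begin{equation}\label{exact}
m_q=1_{(j(q),x_*)}\dd y\quad\text{on }(-\infty,x_*).
\end{equation}
By Lemma \ref{upper}, $m_q$ has a density $\xi\leq1$. By Lemma \ref{pick}, $\xi$ vanishes on $(-\infty,j(q))$. Let $x_0\in(j(q),x_*)$ be a Lebesgue point of $\xi$. Then $g(x_0)\geq q$, so (P1) and (\ref{mono}) give, as $x\uparrow x_0$,
\[
Y_{g(x_0)}(x)\leq\int_{x_0}^{x_0+1}\frac{\xi(y)}{y-x}\dd y+O(1)=(\xi(x_0)+o(1))\log\frac1{x_0-x}.
\]
Comparison with (\ref{blow}) shows that $\xi(x_0)=1$. This proves (\ref{exact}).

By (P1) and (P3), the function $Z_q=Y_q-L_{j(q)}+L_{x_*}$ belongs to $\cP(x_*)$. By (P2), it depends continuously on $q$. Thus
\[
E_q(\zeta):=e^{-Y_q(\zeta)}=e^{-Z_q(\zeta)}\,\frac{1-e^{\zeta-j(q)}}{1-e^{\zeta-x_*}}
\]
is analytic in $\zeta\in\bS_{x_*}$ and jointly continuous in $(q,\zeta)$. For $x<x_*$ the number $E_q(x)$ is real. It vanishes only when $x=j(q)$, and this zero is simple as a zero in $x$. Proposition \ref{kernel}(iii) also gives
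\begin{equation}\label{I}
E_q(x)=e^{-I_x(q)}\ \text{ for }q>g(x),\qquad\text{where }I_x(q)=\int_\bR\frac{k_x(y)}{e^{q-y}-1}\dd y .
\end{equation}

{\em Step 3.} We show that $q\mapsto E_q(x)$ is real analytic on $\bR$, for every $x<x_*$. The argument is S. Bernstein's classical one for separately analytic functions. Fix a compact interval $J$, and let $a_n(\zeta)$ be the Chebyshev coefficients of $q\mapsto E_q(\zeta)$ on $J$. They are analytic on $\bS_{x_*}$ and locally uniformly bounded.

Choose a segment $J'\subset(-\infty,x_*)$ on which $g<\min J-1$. For $\zeta\in J'$, formula (\ref{I}) extends $q\mapsto E_q(\zeta)$ analytically to a fixed complex neighborhood of $J$, with a uniform bound. Hence $a_n$ decays geometrically, uniformly on $J'$. By the two-constants theorem, $a_n(\zeta)$ decays geometrically at every $\zeta\in\bS_{x_*}$. So $q\mapsto E_q(x)$ is analytic on $J$.

\smallskip
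{\em Step 4.} Fix $x<x_*$. The zero set of $q\mapsto E_q(x)$ is $\{q\mid j(q)=x\}$, an interval containing $g(x)$. By Step 3 and (\ref{I}), it is the single point $g(x)$.

The function $I_x$ is analytic on $\bS_{g(x)}$, and $e^{-I_x(q)}$ is an analytic continuation of $q\mapsto E_q(x)$. Since $E_q(x)$ is real and nonzero for $q<g(x)$, the function $I_x$ continues from above across $(-\infty,g(x))$, with constant imaginary part on this interval. By Stieltjes inversion, this imaginary part is $-\pi k_x(q)$ almost everywhere. So $k_x$ is constant on $(-\infty,g(x))$, and the constant is $d$.

Lemma \ref{step} now provides $\sigma$. For sufficiently negative $q$ and $x<j(q)$ we get
\[
E_q(x)=\bigl(1-e^{h_\sigma(x)-q}\bigr)^d .
\]
Since $h_\sigma'>0$ and the zero at $x=j(q)$ is simple, $d=1$. Thus $\Phi=\bB_\sigma$ on $\cM_+$, by (T3).
\end{proof}

\begin{remark}[Proof of Theorem 1]
The implication (c)$\Rightarrow$(a) follows from Section 2.2 and Lemma \ref{cont}.

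Assume (a). The measures $\Phi(\delta_0)$ and $\Phi(\delta_1)$ are idempotents of $\cM_+$, so they lie in $\{\delta_0,\delta_1\}$. If $\Phi(\delta_1)=\delta_0$, then $\Phi$ is constant. So $\Phi(\delta_1)=\delta_1$, and injectivity gives (b).

Assume (b), and take $\sigma$ from Proposition \ref{one}. Let $\mu\in\cM$ have compact support and positive mean. By Lemma \ref{rep}, the function $\log\Sigma_\mu(-e^x)$ represents $\mu$ near $-\infty$. Both $\Phi$ and $\bB_\sigma$ are nondegenerate homomorphisms of $\cM$, and they have the same operator $\cK$. So Lemma \ref{transfer} and (T3) give $\Phi(\mu)=\bB_\sigma(\mu)$. Such measures $\mu$ are dense in $\cM$, because a small mass placed far to the right makes the mean positive. Hence (c) holds.\hfill$\square$
\end{remark}

\section{Proof of Theorems 2 and 3}

\begin{remark}[Proof of Theorem 2]\label{pf2}
Let $\{\Phi_t\}$ be a continuous semigroup of nondegenerate homomorphisms of $\cM$. By Theorem 1 we have $\Phi_t=\bB_{\sigma_t}$. By (\ref{recover}) and (P2), the maps $h_t=h_{\sigma_t}$ form a continuous semigroup of analytic self-maps of $\bS$. The theorem of Berkson and Porta \cite{BP} gives
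\begin{equation}\label{ode}
\partial_th_t=-f(h_t),\qquad f(\zeta)=\lim_{t\downarrow0}\frac{\zeta-h_t(\zeta)}t\in\cP(\infty).
\end{equation}
The substitution $K(-e^\zeta)=-f(\zeta)$ identifies $\cP(\infty)$ with the set of functions (\ref{K}). It turns (\ref{ode}) into the differential equation of Theorem 2.

Conversely, let $f\in\cP(\infty)$. The real trajectories of $\dot\zeta=-f(\zeta)$ exist for all $t\geq0$, because $f$ is nondecreasing. Let $\nu_t$ be the infinitely divisible measure with $u_{\nu_t}=tf$. Then $h_{\nu_t}(\zeta)=\zeta-tf(\zeta)+o(t)$, and $h_{\nu_t}$ does not increase hyperbolic distances in $\bS$. So the hyperbolic distance between two trajectories is nonincreasing. Comparing with a real trajectory, we see that every trajectory stays in $\bS$ for all $t\geq0$.

The flow $h_t$ preserves $\bR$ and $\bS^+$, and $\zeta-h_t(\zeta)=\int_0^tf(h_r(\zeta))\dd r$ belongs to $\cP(\infty)$. By (\ref{hsigma}), the maps $h_t$ come from measures $\sigma_t$ if and only if $h_t(-\infty)=-\infty$ for all $t$.

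If $f$ is bounded near $-\infty$, this condition holds. Otherwise $f(-\infty)=-\infty$. The time needed to travel from $x$ to a fixed, sufficiently negative point $x_1$ is then $\int_x^{x_1}|f(y)|^{-1}\dd y$, and the condition says that this time tends to $\infty$ as $x\to-\infty$. In both cases the condition is equivalent to
\[
\int_{-\infty}^0\frac{\dd y}{1+|f(y)|}=\infty,
\]
which is (\ref{Grey}). When it holds, $\{\bB_{\sigma_t}\}$ is a continuous semigroup by Lemma \ref{cont}.\hfill$\square$
\end{remark}

We now let $\Phi$ be a nondegenerate homomorphism of $\cM_+$, with the notation of Proposition \ref{kernel}. Let $g_0(x)\leq g(x)$ be the largest number such that $k_x=d$ almost everywhere on $(-\infty,g_0(x))$. The next proposition says that $k_x$ cannot take values close to $0$ or to $d$, other than these two values themselves.

\begin{proposition}\label{gap}
Suppose that $g(x)<g_0(x_*-2)$. Then $k_x\geq1$ almost everywhere on $(-\infty,g(x))$, and $k_x\leq d-1$ almost everywhere on $(g_0(x),g(x))$.
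\end{proposition}

\begin{proof}
Note that $x<x_*-2$. Given $q\in\bR$, put $p=\tau(q)$ and $\nu_n=p\delta_1+(1-p)\rho_n$. Here $\rho_n$ is the law of $e^{-nr}$, with $r$ uniform on $[0,1]$. Then $\nu_n\to p\delta_1+(1-p)\delta_0$, so
\[
u_{\nu_n}'(y)\to\frac1{e^{q-y}-1}\quad\text{locally uniformly for }y<q .
\]
For $y>q$ the points $\zeta_n=y+u_{\nu_n}(y)$ tend to $\infty$. Differentiating (\ref{hexp}) gives $\tau'(y)h_{\nu_n}'(\zeta_n)\leq\tau'(\zeta_n)+1/n$. Hence $u_{\nu_n}'(y)\to\infty$ for $y>q$.

For $q<g(x)$ define the nondecreasing function $j(q)=\inf\{x'\mid g(x')>q\}\leq x$. Given $\delta>0$, take $x_2<j(q-\delta)$ and $j(q)<x_3<x_*$. Then $g(x_2)\leq q-\delta$ and $g(x_3)>q$. By Fatou's lemma,
\[
u_{\Phi(\nu_n)}(x_3)-u_{\Phi(\nu_n)}(x_2)=\int(k_{x_3}-k_{x_2})\,u_{\nu_n}'\dd y\to\infty .
\]
We apply Lemma \ref{lip} to $\Phi(\nu_n)$, with $x_1=x_2-1$, and let $n\to\infty$. The function $k_{x_2}-k_{x_1}$ is at most $k_x$ and has compact support in $(-\infty,q-\delta]$. Letting $x_2\uparrow j(q-\delta)$ and $x_3\downarrow j(q)$, we obtain
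\[
\int_{-\infty}^{q-\delta}\frac{k_x(y)}{e^{q-y}-1}\dd y\geq\log\frac1{j(q)-j(q-\delta)}-2 .
\]
Almost every $q$ is a Lebesgue point of $k_x$ at which $j$ has a finite derivative. For such $q$, dividing by $\log(1/\delta)$ and letting $\delta\to0$ gives $k_x(q)\geq1$.

The second assertion is the mirror image of the first. For $g_0(x)<q<g_0(x_*-2)$ put $j_0(q)=\sup\{x'\mid g_0(x')<q\}\in[x,x_*-2]$. Construct $\nu_n$ for the parameter $-q$, and let $\check\nu_n$ be its image under $t\mapsto1/t$. Then $u_{\check\nu_n}'(y)$ tends to $\infty$ for $y<q$, and locally uniformly to $(e^{y-q}-1)^{-1}$ for $y>q$.

For small $\delta$, take $x_3<j_0(q)$, $j_0(q+\delta)<x_2<x_*-1$ and $x_1=x_2+1$. Now $k_{x_2}-k_{x_3}$ is not almost everywhere zero on $(-\infty,q)$. The function $k_{x_1}-k_{x_2}$ is at most $d-k_x$ and has compact support in $[q+\delta,\infty)$. So Lemma \ref{lip} gives
\[
\int_{q+\delta}^\infty\frac{d-k_x(y)}{e^{y-q}-1}\dd y\geq\log\frac1{j_0(q+\delta)-j_0(q)}-2 .
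\]
As before, $d-k_x(q)\geq1$ for almost every such $q$.
\end{proof}

\begin{remark}[Proof of Theorem 3 and of the Corollary]
Proposition \ref{gap} applies to all sufficiently negative $x$, and it gives $d\geq1$. If $d<2$, it forces $g_0(x)=g(x)$. Lemma \ref{step} then yields $\Phi(\nu)=\bB_\sigma(\nu)^{\boxtimes d}$.

The degree is multiplicative under composition. In a continuous semigroup it depends continuously on $t$, so it equals $e^{ct}$ for some $c\geq0$. Thus $\Phi_t(\nu)=\bB_{\sigma_t}(\nu)^{\boxtimes e^{ct}}$ for small $t$. Maps of the form $\bB_\sigma(\cdot)^{\boxtimes d}$ are closed under composition, so the same holds for all $t$. The maps $h_{\sigma_t}=e^{-ct}u_{\Phi_t(\lambda_0)}$ form a continuous semigroup, and Remark \ref{pf2} describes them. The converse is immediate from Theorem 2.

In the setting of the Corollary, both $\Phi$ and $\Phi^{-1}$ are one-to-one, hence nondegenerate. Their degrees are at least $1$ and have product $1$. By Theorem 1 or Theorem 3 we get $\Phi=\bB_\sigma$, where $h_\sigma$ is an automorphism of $\bS$ which is increasing on $\bR$. So $h_\sigma$ is a translation, and $\sigma=\delta_{1/t}$ for some $t>0$. Then (\ref{sub}) gives $\eta_{\Phi(\mu)}(z)=t\,\eta_\mu(z/t)$, as required.\hfill$\square$
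\end{remark}

\section{Miscellaneous examples}

The examples on the half-line rest on the following criterion.

\begin{lemma}\label{cover}
Let $u:\bR\to\bR$ be continuous and nondecreasing, and let $\Omega\subseteq\bC$ be open. Let $X$ be a set of points $(\zeta,z,w_1,w_2)\in\bS^2\times\Omega^2$ defined by three analytic equations. Assume that
\begin{itemize}
\item[\rm(a)] the projection of $X$ to $\zeta\in\bS$ is proper;
\item[\rm(b)] on $X$, the number $\Im z$ lies between $0$ and $\Im\zeta$;
\item[\rm(c)] the fiber over each real $\zeta$ is nonempty, and $z+u(z)=\zeta$ at all its points.
\end{itemize}
Then $u=u_\lambda$ for some $\lambda\in\cM_+^*$.
\end{lemma}

\begin{proof}
The fibers are compact analytic sets, hence finite, and every component of $X$ has dimension at least $1$. So the projection is a finite branched covering of $\bS$; see \cite{Ch}. The average of $z$ over the sheets is an analytic function $H$ on $\bS$. By (c), $H$ is the inverse of $x\mapsto x+u(x)$ on $\bR$. By (b), it satisfies (\ref{hsigma}). So $H=h_\lambda$ and $u=u_\lambda$.
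\end{proof}

In both examples we first take $\nu\in\cM_c$, and we write $h=h_\nu$, $v=v_\nu$. The function $v$ is bounded on each strip $|\Im w|\leq\theta<\pi$, because $\eta_\nu(z)/z$ has finite nonzero limits at $0$ and $\infty$.

\begin{example}[Proof of Theorem 4]
Let $g_\pm(x)=\frac14\bigl(3x\pm\sqrt{x^2+1}\bigr)$. These increasing functions are the eigenvalues of
\[
M(x)=\begin{pmatrix}x&1/4\\1/4&x/2\end{pmatrix}.
\]
We claim that there is a nondegenerate homomorphism $\Psi$ of $\cM_+$ with
\begin{equation}\label{ex1}
u_{\Psi(\nu)}=u_\nu\circ g_++u_\nu\circ g_- .
\end{equation}
For $\nu\in\cM_c$ we take $\Omega=\bS$ and define $X$ by
\begin{gather*}
h(w_1)+h(w_2)=\operatorname{tr}M(z),\qquad h(w_1)h(w_2)=\det M(z),\\
\zeta=z+v(w_1)+v(w_2).
\end{gather*}
Suppose that $\Im z\geq0$; the other case is symmetric. The eigenvalues $h(w_i)$ lie in the numerical range of $M(z)$, so $0\leq\Im h(w_i)\leq\Im z$. Hence $\Im w_i\geq0$ and $\Im v(w_i)\geq0$. It follows that $\Im z$ and $\Im w_i=\Im h(w_i)+\Im v(w_i)$ are at most $\Im\zeta$. This gives (b) and (c) of Lemma \ref{cover}, with $u$ equal to the right-hand side of (\ref{ex1}).

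If $\zeta$ stays in a compact subset of $\bS$, then $v(w_i)$ is bounded. So $z$, $h(w_i)$ and $w_i$ are bounded too, and (a) holds. Thus $\Psi(\nu)$ exists for $\nu\in\cM_c$. By (T4), $\Psi$ extends continuously to $\cM_+$, and (\ref{ex1}) persists. It is a homomorphism of degree $2$, and it is nondegenerate because $g_\pm(-\infty)=-\infty$.

For $d\geq2$ consider $\nu\mapsto\Psi(\nu)^{\boxtimes d/2}$, which has degree $d$. Suppose that it has the form (\ref{prod}). By Lemma \ref{large}, we then have
\[
\tfrac d2\bigl(\delta_{g_+(x)}+\delta_{g_-(x)}\bigr)=\sum_id_i\,\delta_{h_{\sigma_i}(x)},\qquad x\in\bR .
\]
So some $h_{\sigma_i}$ agrees with $g_+$ on an uncountable set, and hence on $\bR$. This is impossible, since $g_+$ has a branch point at $\sqrt{-1}\in\bS$.\hfill$\square$
\end{example}

\begin{example}
The kernels $k_x$ need not be step functions. We show that there is a nondegenerate homomorphism $\Psi$ of $\cM_+$ with
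\[
u_{\Psi(\nu)}(x)=22\,u_\nu\bigl(\tfrac x{20}\bigr)+22\,u_\nu\bigl(\tfrac x{20}+1\bigr)+\int_0^1u_\nu\bigl(\tfrac x{20}+r\bigr)\dd r .
\]
For $\nu\in\cM_c$ we take $\Omega=\{|\Im w|<1/3\}$ and define $X$ by
\[
h(w_1)=\tfrac z{20},\qquad h(w_2)=\tfrac z{20}+1,\qquad\zeta=z+22v(w_1)+22v(w_2)+\int_{w_1}^{w_2}v\dd h .
\]
Suppose that $\Im z\geq0$, and put $y=\Im z/20<1/6$. By (P4), the variation of a function $f\in\cP(\infty)$ along the segment $[\Re w_i,w_i]$ is at most $3\,\Im f(w_i)$. Hence $h(\Re w_2)-h(\Re w_1)\geq1-6y>0$, and so $v(\Re w_2)\geq v(\Re w_1)$. We integrate along the path $w_1\to\Re w_1\to\Re w_2\to w_2$ and obtain
\[
\Im\int_{w_1}^{w_2}v\dd h\geq y\bigl(v(\Re w_2)-v(\Re w_1)\bigr)-9y\bigl(\Im v(w_1)+\Im v(w_2)\bigr).
\]
Thus $\Im\zeta\geq\Im z+20\,\Im v(w_1)+20\,\Im v(w_2)$, and $\Im w_i\leq\Im\zeta/20<1/6$. Since $v$ and $h'$ are bounded on $\Omega$, the differences $w_2-w_1$ and $\zeta-z$ are bounded on $X$. So Lemma \ref{cover} applies. The extension to $\cM_+$ goes as in the preceding example.
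\end{example}

\begin{remark}\label{hyp}
The hypotheses of Theorem 1 are needed. Let $N:\bC\to[0,\infty)$ be any continuous function with $N(1)=1$ and $N(rz)=rN(z)$ for $r\geq0$. By (T2) and (T4), the map $\mu\mapsto\delta_{N(T_\mu(0))}$ is a degenerate homomorphism of $\cM$.

As for continuity, let $\Lambda$ be a linear functional on the germs of real functions at $-\infty$ which vanishes on bounded germs and equals $1$ on the germ of $x$. Dilate each $\mu\neq\delta_0$ by the factor $\exp\Lambda(\log|T_\mu|)$, and leave $\delta_0$ fixed. This is a bijection of $\cM$ which preserves $\cM_+$ and satisfies (\ref{hom}). It fixes every measure in $\cM_c$ but moves $\lambda_0$, so it is not continuous.
\end{remark}

\end{document}
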